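\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title[Unsolvability of the LCS problem]{Holonomy Lie algebras and the unsolvability\\ of the LCS problem for line arrangements}
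\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ranks $\phi_k$ of the lower central series quotients of an arrangement group depend only on the intersection lattice. Closed formulas for them are known for hypersolvable, decomposable and graphic arrangements, and finding one for all arrangements is a long-standing problem. We show that the problem has no effective solution: no algorithm decides whether two line arrangements defined over $\Q$ have the same LCS ranks. This is so even for arrangements which become supersolvable when a single line is added. We prove an exact LCS formula for a class of such arrangements, and use it to count the solutions of an arbitrary exponential Diophantine equation. We also obtain an arrangement whose LCS series satisfies no algebraic differential equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of lines in $\P^2$, and let $G$ be the fundamental group of its complement. Put $G_1=G$ and $G_{k+1}=[G_k,G]$. The \emph{LCS ranks} $\phi_k(\A)=\operatorname{rank}G_k/G_{k+1}$ are recorded in the series
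\[
U_\A(t)=\prod_{k\ge1}(1-t^k)^{\phi_k(\A)}.
\]
Every hyperplane arrangement has the same group as a generic plane section, so nothing is lost by working with lines. By a theorem of Kohno \cite{K83}, each $\phi_k$ can be computed from the intersection lattice by linear algebra. The \emph{LCS problem} asks for an explicit combinatorial formula for the whole sequence; see \cite{Su,SS,FS}. The model is the formula of Kohno \cite{K85} and Falk--Randell \cite{FR}: if $\A$ is supersolvable, then $U_\A(t)$ is the Poincar\'e polynomial of the complement, evaluated at $-t$.

Our main result is that deleting one line from a supersolvable arrangement already produces all the difficulties of Diophantine equations. For an integer polynomial $F$ in $2r$ variables, $r\ge2$, let
\[
Z(F)=\{\nu\in\Z_{>0}^r \mid F(\nu_1,\dots,\nu_r,2^{\nu_1},\dots,2^{\nu_r})=0\},
\qquad |\nu|=\nu_1+\dots+\nu_r.
\]

\begin{thm}\label{thm:main}
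From $F$ one can compute two line arrangements $\A^+,\A^-$ over $\Q$, each obtained from a supersolvable arrangement by deleting one line, such that:
\begin{enumerate}
\item If $Z(F)=\emptyset$, then $\phi_k(\A^+)=\phi_k(\A^-)$ for all $k$.
\item Otherwise, let $\mu$ be the least value of $|\nu|$ on $Z(F)$. Then $\phi_k(\A^+)=\phi_k(\A^-)$ for $k<\mu+4$, and
\[
\phi_{\mu+4}(\A^+)-\phi_{\mu+4}(\A^-)=\#\{\nu\in Z(F)\mid |\nu|=\mu\}.
\]
\item The product $\prod_{\nu\in Z(F)}(1-t^{|\nu|+2})$ is a rational function of $t$, $U_{\A^+}$ and $U_{\A^-}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
For line arrangements defined over $\Q$:
\begin{enumerate}
\item No algorithm decides whether two arrangements have the same LCS ranks.
\item There is no computable function $b$ such that two arrangements of at most $n$ lines whose LCS ranks agree up to degree $b(n)$ have the same LCS ranks.
\item There is an arrangement for which $U_\A(t)$ satisfies no algebraic differential equation over $\C(t)$.
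\end{enumerate}
\end{cor}

By (1), no procedure can convert every intersection lattice into a formula for $U_\A(t)$ lying in a class of expressions with decidable equality. The proof rests on a positive result, an LCS formula for the following arrangements.

\begin{defn}\label{defn:config}
A \emph{configuration} is a finite set $V$ of non-vertical lines in the $(s,z)$-plane which contains the \emph{axes} $H_0=\{z=0\}$ and $H_1=\{z=1\}$, and has no other parallel pair. Let $\Sigma$ be a finite nonempty set containing the abscissae of all finite crossings. Then $\A(V,\Sigma)$ is the arrangement in $\P^2$ formed by $V$ and the vertical lines $s=v$, $v\in\Sigma$.
\end{defn}

Adding the line at infinity makes $\A(V,\Sigma)$ supersolvable. Let $\ft=\ft(V)$ be the holonomy Lie algebra of the braid arrangement, with a generator $x_{kl}$ for each pair of lines of $V$. As indices, the axes are written $0$ and $1$. For $v\in\C\cup\{\infty\}$, let the \emph{class} $\gamma_v$ be the sum of the $x_{kl}$ over all pairs crossing above $v$; thus $\gamma_\infty=x_{01}$. Let $\Gamma\subseteq\ft$ be the subalgebra generated by the classes. Let $\fc$ be the subalgebra generated by $x_{01}$ and by the elements $x_{0k}+x_{1k}$ and $x_{kl}$, with $k,l\neq0,1$. We define a graded vector space and a series by
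\[
Q(V)=\ft/(\Gamma+\fc),\qquad \Theta_V(t)=\prod_{k\ge1}(1-t^k)^{\dim Q_k(V)}.
\]

\begin{thm}[Deletion LCS formula]\label{thm:del}
If $n=|V|$ and $d=|\Sigma|$, then
\begin{equation}\label{eq:del}
U_{\A(V,\Sigma)}(t)=\bigl(1-(d-1)t\bigr)\bigl(1-(n-1)t\bigr)\,
\frac{1-nt+t\,\Theta_V(t)}{1-(n-1)t+t\,\Theta_V(t)}.
\end{equation}
\end{thm}

\begin{example}
Let $V$ consist of the axes and the two diagonals $k,l$ of the unit square, and let $\Sigma=\{0,\frac12,1\}$. Then $\A(V,\Sigma)$ is the non-Fano arrangement. The classes are $x_{01}$, $x_{kl}$, $x_{0k}+x_{1l}$ and $x_{0l}+x_{1k}$, and one finds $\dim Q_1=\dim Q_2=1$. Formula \eqref{eq:del} gives $U(t)\equiv1-6t+9t^2-t^3 \pmod{t^5}$. This recovers the values $\phi_2=6$, $\phi_3=17$, $\phi_4=42$ of \cite{Su}.
\end{example}

\subsection{Other results on LCS ranks}
Beyond the supersolvable case, formulas were found by Jambu--Papadima \cite{JP} for hypersolvable arrangements, by Papadima--Suciu \cite{PS} for decomposable arrangements, and by Lima-Filho--Schenck \cite{LS} for graphic arrangements. In all these cases $U_\A$ is rational. Peeva \cite{Pe} showed that $U_\A(-t)$ need not be the Hilbert series of a standard graded algebra, and Roos \cite{Ro} gave an arrangement of eight lines with
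\[
U_\A(t)=\frac{(1-2t)^7}{(1-t)^7}\prod_{k\ge3}(1-t^k).
\]
This series is transcendental, but it has a closed form and is differentially algebraic, so these results leave room for a general formula. For the metabelian quotient of $G$ such a formula exists: Aprodu, Farkas, Raicu and Suciu \cite{AFRS} recently proved that the Chen ranks are given by the resonance variety in all degrees $k\ge\max\{2,|\A|-1\}$. Corollary~\ref{cor:main} shows that this has no analogue for $G$ itself.

The closest precedent for Theorem~\ref{thm:main} is due to Anick \cite{An85}, who encoded Diophantine equations in the Hilbert series of finitely presented graded algebras. That construction chooses the relations freely, whereas the relations of a holonomy Lie algebra are dictated by the incidences of lines. We borrow three further ideas. The use of Euler operators to express Diophantine conditions goes back to Adler \cite{Ad} and Denef--Lipshitz \cite{DL}. Lemma~\ref{lem:inert} is an argument with strongly free sets in the sense of \cite{An82}. Lemma~\ref{lem:glue} is modelled on the gluing of graphic holonomy Lie algebras in \cite{LS}.

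\subsection{The holonomy Lie algebra and the braid arrangement}
All Lie algebras are graded and defined over $\Q$. We write $\U(\mathfrak g)$ for the enveloping algebra and $h_{\mathfrak g}(t)$ for its Hilbert series. The holonomy Lie algebra $\mathfrak h$ of the cone over $\A$ has a generator $x_H$ for each line $H$, and a relation $[x_H,\sum_{H'\ni p}x_{H'}]=0$ for each intersection point $p\in H$. Kohno's theorem \cite{K83} and Poincar\'e--Birkhoff--Witt (PBW) give
\[
(1-t)\,U_\A(t)=1/h_{\mathfrak h}(t).
\]

In $\ft(V)$ the relations are $[x_{kl},x_{ij}]=0$ and $[x_{kl},x_{kj}+x_{lj}]=0$, for distinct indices. The sum of all the generators is central. We use three standard facts; for the first, see \cite{K85}.
\begin{itemize}
\item The kernel $\ff_k$ of the map $\ft(V)\to\ft(V\setminus k)$ which forgets $k$ is the free Lie algebra on the $x_{kl}$, $l\ne k$.
\item The relations are homogeneous for the set of indices involved. Hence $\ft=\bigoplus_{X\subseteq V}\ft^X$, where $\ft^X$ is spanned by the brackets whose set of indices is exactly $X$. For $Z\subseteq V$, the projection $\pi_Z\colon\ft(V)\to\ft(Z)$ is a retraction of Lie algebras.
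\item For a pair $e=\{k,l\}$, the substitution $x_{lj}\mapsto x_{kj}+x_{lj}$ defines a \emph{doubling} homomorphism $\ft(V\setminus k)\to\ft(V)$. Its image $\fc'_e$ is symmetric in $k$ and $l$, commutes with $x_e$, and satisfies $\ft=\ff_k\rtimes\fc'_e$.
\end{itemize}
We put $\fc_e=\fc'_e\oplus\Q x_e$, so that $\fc=\fc_{01}$. We also use that a graded subalgebra of a free Lie algebra is free on any minimal homogeneous generating set, and Lazard elimination; see \cite{Re}.

Section~\ref{sec:del} proves Theorem~\ref{thm:del}, and Section~\ref{sec:glue} gives tools for computing $Q(V)$. In Section~\ref{sec:net} we express $Z(F)$ through flows of polynomials in a network. In Section~\ref{sec:lines} we draw a configuration for which these flows appear in $Q(V)$, and Section~\ref{sec:main} completes the proof.

\section{Deleting a line from a supersolvable arrangement}\label{sec:del}

Let $\L$ be the free Lie algebra on $y_k$, $k\in V$. Regarding $\L$ as $\ff_\bullet\subset\ft(V\cup\{\bullet\})$, we get an action of $\ft(V)$ on $\L$ by derivations, with $x_{kl}(y_k)=[y_k,y_l]$ and $x_{kl}(y_j)=0$ for $j\neq k,l$. Let $J$ be the smallest $\Gamma$-stable ideal of $\L$ containing $[y_0,y_1]$.

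\begin{lem}\label{lem:semi}
$U_{\A(V,\Sigma)}(t)=(1-(d-1)t)/h_{\L/J}(t)$.
\end{lem}

\begin{proof}
Add the line at infinity, and write $x_v$, $v\in\Sigma\cup\{\infty\}$, for the generators of the vertical lines. The holonomy relations say that $\sum x_v$ commutes with each $x_v$, and that $[x_v,y_k]=\gamma_v(y_k)$. So the holonomy Lie algebra is the semidirect product of $\L$ and the algebra of the vertical pencil. Deleting the line at infinity sets $x_\infty=0$. This leaves $(\L/J)\rtimes\mathfrak d$, where $\mathfrak d$ is the algebra of a pencil of $d$ lines, and $1/h_{\mathfrak d}=(1-t)(1-(d-1)t)$.
\end{proof}

L\"ofwall \cite{Lo} uses a similar description in the non-Fano case. Now let $\fp$ be the ideal of $\Gamma$ generated by $x_{01}$. It lies in $\ff_0$, so it is free. Choose homogeneous free generators $a_j$ of $\fp$ and put $g(t)=\sum_j t^{\deg a_j}$, so that $h_\fp=1/(1-g)$.

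\begin{lem}\label{lem:inert}
$1/h_{\L/J}(t)=1-nt+t\,g(t)$.
\end{lem}

\begin{proof}
Since $x_{01}$ acts trivially on $\L/J$, so does $\fp$. Hence $\fp([\L,\L])\subseteq[\L,J]$, and in particular $\fp$ acts trivially on $J/[\L,J]$. Consider the map
\[
\fp\longrightarrow J/[\L,J],\qquad a\mapsto a(y_0).
\]
It is $\Gamma$-equivariant, because $[\gamma,a](y_0)=\gamma(a(y_0))-a(\gamma(y_0))$ and $\gamma(y_0)\in[\L,\L]$. It therefore kills $[\fp,\fp]$. It is onto, because $x_{01}$ maps to $[y_0,y_1]$. Thus the elements $a_j(y_0)$ generate the ideal $J$, and the Golod--Shafarevich inequality gives
\begin{equation}\label{eq:GS}
h_{\L/J}\cdot(1-nt+tg)\ge1\quad\text{coefficientwise}.
\end{equation}

For the opposite bound, let $\L_1$ be the free Lie algebra on the $y_k$ with $k\ne0$. Write $a\mapsto\bar a$ for the isomorphism $\ff_0\to\L_1$ given by $x_{0k}\mapsto y_k$. Modulo terms of degree at least two in $y_0$, the derivation $x_{0k}$ sends $\operatorname{ad}(u)y_0$ to $-\operatorname{ad}(uy_k)y_0$, for $u\in\U(\L_1)$. Hence $a(y_0)\equiv[y_0,\bar a]$ for all $a\in\ff_0$. Filtering by degree in $y_0$, we see that $h_{\L/J}$ is at most the Hilbert series of $\U(\L)/([y_0,\bar a_j])$.

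In the latter algebra $y_0$ commutes with $\U(\bar\fp)$. So it is spanned by the products $b_1y_0b_2y_0\cdots b_my_0u$, where $u\in\U(\L_1)$ and the $b_i$ run over a basis of the free right $\U(\bar\fp)$-module $\U(\L_1)$. Therefore
\[
h_{\L/J}\le\frac{h_{\L_1}}{1-t\,h_{\L_1}/h_\fp}=\frac1{1-nt+tg}.
\]
The series on the right has nonnegative coefficients. Multiplying \eqref{eq:GS} by it gives equality.
\end{proof}

\begin{lem}\label{lem:p}
$h_\fp(t)=1+t\,\Theta_V(t)/(1-(n-1)t)$.
\end{lem}

\begin{proof}
Write $\fc'=\fc'_{01}$ and $T=\U(\ff_0)$. Identify $T$ with the $\ft$-module $\U(\ft)/\U(\ft)\fc'$. Then $\gamma=f+c$, with $f\in\ff_0$ and $c\in\fc'$, acts by $\gamma* u=fu+[c,u]$. Let
\[
M=\U(\Gamma)/\bigl(\fp\,\U(\Gamma)+\U(\Gamma)(\Gamma\cap\fc')\bigr).
\]
The action of $\U(\Gamma)$ on $x_{01}$ gives a surjection $M\to\fp/[\fp,\fp]$. We claim that it is injective.

Let $T_+$ be the augmentation ideal of $T$. For $a\in\fp$ and $\gamma=f+c\in\Gamma$ we have $[\gamma,a]=\gamma* a-af$. So the inclusion $\fp\subset T_+$ induces a $\Gamma$-map $\fp/[\fp,\fp]\to T_+/\fp T_+$. Since $\fc'$ commutes with $x_{01}$, the composite $M\to T_+/\fp T_+$ factors as
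\[
M\longrightarrow T/\fp T\xrightarrow{\ u\mapsto ux_{01}\ }T_+/\fp T_+.
\]
The second arrow is injective, because $T_+=\bigoplus_kTx_{0k}$. For the first, choose a complement $B$ of $\fp\oplus(\Gamma\cap\fc')$ in $\Gamma$, and a complement $B'$ of $\Gamma+\fc'$ in $\ft$. By PBW the first arrow is the inclusion $\operatorname{Sym}B\to\operatorname{Sym}B\otimes\operatorname{Sym}B'$. This proves the claim.

Let $m(t)$ be the Hilbert series of $\operatorname{Sym}B$. The claim gives $g=tm$. Since $x_{01}\in\Gamma$ we have $B'\cong Q(V)$, so PBW also gives $h_\fp\,m/\Theta_V=h_{\ff_0}=1/(1-(n-1)t)$. The lemma follows from $h_\fp-1=g\,h_\fp$.
\end{proof}

Put $\lambda=1-(n-1)t$. The last two lemmas give
\begin{equation}\label{eq:fiber}
\frac1{h_{\L/J}}=\lambda-\frac t{h_\fp}=\lambda-\frac{t\lambda}{\lambda+t\,\Theta_V}.
\end{equation}
With Lemma~\ref{lem:semi}, this proves Theorem~\ref{thm:del}.

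\section{Gluing $\Gamma$ from subconfigurations}\label{sec:glue}

In this section $V$ may be any subset of a configuration. For $Z\subseteq V$, the algebra $\Gamma_Z=\pi_Z(\Gamma)$ is generated by the classes of $Z$.

\begin{defn}
A pair $e\subseteq Z$ is \emph{solitary in $Z$} if no other pair of $Z$ crosses on the same vertical line. It is \emph{full in $Z$} if $\Gamma_Z+\fc_e=\ft(Z)$. A line $j$ is \emph{loose in $Z$} if all non-solitary pairs containing $j$ cross at one point.
\end{defn}

Fullness passes to subsets containing $e$. If $e$ is full in $V$, then $\U(\ft)=\U(\Gamma)\U(\fc_e)$ by PBW, and so
\begin{equation}\label{eq:full}
\U(\ft)\,x_e=\U(\Gamma)\,x_e.
\end{equation}
For a graph on the vertex set $V$ and a pair $e$, let $Z_e$ consist of $e$ and the common neighbors of its two elements. Let $K$ be the sum of the $\ft^X$ over all $X$ which are not cliques.

\begin{lem}\label{lem:glue}
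Suppose that every non-edge $e$ is solitary in $V$ and full in $Z_e$. Then $K\subseteq\Gamma$. Moreover, any pair $e$ which is full in $Z_e$ is full in $V$.
\end{lem}

\begin{proof}
If $k,l\in X$, then $\ft^X$ lies in the kernel of $\ff_k\to\ft(V\setminus l)$, which is the ideal of $\ff_k$ generated by $x_{kl}$. So $K$ is the ideal generated by the $x_e$ with $e$ a non-edge.

Let $e=\{k,l\}$ be any pair which is full in $Z_e$. We show that
\begin{equation}\label{eq:modK}
\ft=\Gamma+K+\fc_e.
\end{equation}
It suffices to prove that $\ker\pi_{Z_e}\subseteq K+\fc_e$. Take $\xi\in\ft^X$, where $X$ is a clique containing some $j\notin Z_e$. We may assume that $j$ is not adjacent to $l$, so that $l\notin X$. Doubling $k$ sends $\xi$ to an element of $\fc_e$ which differs from $\xi$ by brackets involving both $j$ and $l$. These lie in $K$, which proves \eqref{eq:modK}.

For a non-edge $e$, equation \eqref{eq:modK} and PBW give
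\[
\U(\ft)x_e=\U(\Gamma+K)x_e\subseteq\U(\Gamma)x_e+[K,K].
\]
Since $x_e\in\Gamma$, we obtain $K=(K\cap\Gamma)+[K,K]$. Induction on degree gives $K\subseteq\Gamma$. The last assertion now follows from \eqref{eq:modK}.
\end{proof}

\begin{cor}\label{cor:loose}
Let $j$ be loose in $V$.
\begin{enumerate}
\item Every solitary pair containing $j$ is full in $V$.
\item Suppose that $e$ is full in $V\setminus j$, and that $j$ forms a solitary pair with a line of $e$. Then $e$ is full in $V$.
\end{enumerate}
\end{cor}

\begin{proof}
Take as non-edges the solitary pairs $\{j,l\}$. For such a pair, $Z_{jl}$ consists of $l$ and a set of concurrent lines whose common point is not on $l$. No line is vertical, so every pair containing $l$ is solitary in $Z_{jl}$. Hence $\Gamma_{Z_{jl}}$ contains $\ff_l$, and $\{j,l\}$ is full in $Z_{jl}$. Lemma~\ref{lem:glue} gives (1). It also gives (2), since there $Z_e\subseteq V\setminus j$.
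\end{proof}

\begin{cor}\label{cor:union}
Let $V$ be a union of configurations $V_i$ which have only the axes in common. Suppose that each pair not contained in any $V_i$ is solitary, and that no finite vertical line carries crossings of two different $V_i$. Then $Q(V)\cong\bigoplus_iQ(V_i)$.
\end{cor}

\begin{proof}
Take as non-edges the pairs $e$ not contained in any $V_i$. Then $Z_e=e\cup\{0,1\}$, and all pairs are solitary in $Z_e$. So $K\subseteq\Gamma$. The algebra $\ft/K$ is the sum of $\Q x_{01}$ and the commuting ideals $\ft_i^+=\ker(\ft(V_i)\to\ft(\{0,1\}))$. Each generator of $\Gamma$ or $\fc$, other than $x_{01}$, lies in $K$ or in a single $\ft_i^+$. So $\Gamma$ and $\fc$ decompose in the same way modulo $K$.
\end{proof}

\section{Diophantine equations and flows in networks}\label{sec:net}

Let $R$ be the span of those monomials in the variables $y_{i1},y_{i2},y_{i3}$, $1\le i\le r$, which involve every $i$. Let $\mathcal G$ be the group generated by the substitutions
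\begin{equation}\label{eq:subst}
y_{ia}\mapsto y_{ia}+y_{ib}-y_{ic},\qquad\{a,b,c\}=\{1,2,3\}.
\end{equation}
A \emph{system} $\mathcal S$ is a finite list of equations $\sum_j\pm g_jP_{\alpha_j}=0$, with $g_j\in\mathcal G$ and unknowns $P_\alpha\in R$. Let $\operatorname{sol}_N(\mathcal S)$ be the dimension of its space of solutions of degree $N$.

\begin{lem}\label{lem:system}
From $F$ one can compute systems $\mathcal S,\mathcal S'$ such that
\[
\operatorname{sol}_N(\mathcal S)-\operatorname{sol}_N(\mathcal S')=\#\{\nu\in Z(F)\mid|\nu|=N\}\quad\text{for all }N.
\]
\end{lem}

\begin{proof}
Put $e_i=y_{i1}$, $u_i=y_{i2}-y_{i1}$ and $v_i=y_{i3}-y_{i1}$. The substitutions \eqref{eq:subst} with $a=2,3$ fix $e_i$ and generate $SL_2(\Z)$ acting on $u_i,v_i$. Those with $a=1$ act on $u_i,v_i$ through $SL_2(\Z)$ and add $\pm(u_i-v_i)$ to $e_i$. So $\mathcal G$ contains a substitution which fixes $u_i,v_i$ and adds a nonzero form in them to $e_i$. Its invariants are the polynomials free of $e_i$.

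Consider the difference operators
\[
X_i=(u_i\mapsto u_i+v_i)-1,\qquad Y_i=(v_i\mapsto v_i+u_i)-1.
\]
The image of $X_i^m$ consists of the multiples of $v_i^m$ in $R$. The kernel of $Y_i^m$ consists of the polynomials of degree less than $m$ in $v_i$. In particular, the subspace $B=R\cap\Q[u_1,\dots,u_r]$ is cut out by a system.

Let $P,P'\in B$. Then $P'=u_i\,\partial P/\partial u_i$ if and only if there are $P'',P'''\in R$ with
\[
X_iP=P''+X_i^2P''',\qquad Y_i^2P''=0,\qquad Y_iP''=P'.
\]
Indeed, the first two equations force $P''=v_i\,\partial P/\partial u_i$. Next let $g$ send $(u_i,v_i)$ to $(2u_i+v_i,u_i+v_i)$. Then $P'=P|_{u_i\mapsto2u_i}$ if and only if $gP-P'$ lies in the image of $X_i$.

These two operators multiply the monomial $u^\nu$ by $\nu_i$ and $2^{\nu_i}$. Using new unknowns for intermediate results, we can therefore write a system $\mathcal S$ in which the possible values of the first unknown $P_1$ form the span of $\{u^\nu\mid\nu\in Z(F)\}$. Let $\mathcal S'$ be $\mathcal S$ together with the equation $P_1=0$.
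\end{proof}

From now on $I=\{1,\dots,r+1\}$ is a set of \emph{colors}. Note that $|I|\ge3$.

\begin{defn}\label{defn:net}
A \emph{network} is a finite simple bipartite graph, with vertices of kinds $0$ and $1$, together with the following data. Each vertex has finitely many colored \emph{ports}, and a port $\pi$ carries variables $\zeta_{\pi,0},\zeta_{\pi,1},\dots$. Each edge has finitely many \emph{bridges}. A bridge has a color and a length $m\ge1$, and at each endpoint of the edge it has a \emph{form} $\zeta_{\pi,j}-\zeta_{\pi,j+m}$, where $\pi$ is a port of its color at that endpoint.

We require that the bridges of an edge use distinct ports, with at most one exception per edge: at one endpoint, two bridges may use the same port, and then their forms have exactly one variable in common.
\end{defn}

A \emph{flow} assigns to each edge $c$ a polynomial $P_c$ in variables $\ell_\beta$, one for each bridge $\beta$ of $c$, subject to two conditions. Every monomial of $P_c$ must involve all the colors. At every vertex $E$ we must have
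\begin{equation}\label{eq:flow}
\sum_{c\ni E}P_c|_E=0,
\end{equation}
where $P_c|_E$ is obtained by replacing each $\ell_\beta$ by its form at $E$. Let $\operatorname{fl}_N(\N)$ be the dimension of the space of flows of degree $N$ in the network $\N$.

\begin{lem}\label{lem:net}
From a system $\mathcal S$ one can compute a network $\N$ with $\operatorname{fl}_{N+1}(\N)=\operatorname{sol}_N(\mathcal S)$ for all $N$. Each edge of $\N$ has three bridges of each color $i\le r$ and one of color $r+1$.
\end{lem}

\begin{proof}
Think of $P_c$ as flowing from kind $0$ to kind $1$, and of $-P_c$ as flowing the other way. Then \eqref{eq:flow} says that inflow equals outflow, which makes sense in any multigraph. A \emph{standard} edge has bridges $y_{i1},y_{i2},y_{i3}$ of each color $i\le r$ and a bridge $w$ of color $r+1$, all of length one. We use three types of vertices.

At a \emph{junction}, the incident edges have matching lists of bridges. Matching bridges have the same form, and each entry of the list has its own port. So the outflows add up to zero.

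A \emph{converter} is like a junction of valence two, except at one port. There one edge has forms $\zeta_0-\zeta_1$ and $\zeta_1-\zeta_2$, and the other has forms $\zeta_0-\zeta_1$ and $\zeta_0-\zeta_2$. The flow passes through, rewritten from variables $y,y'$ to variables $y,y+y'$. Apply one converter to $(y,y')=(y_{ic},y_{ia})$, and then a second one, in reverse, to $(y,y')=(y_{ib},y_{ia})$. The effect is the substitution \eqref{eq:subst}. The inverses of these substitutions have the same shape. So for each $g\in\mathcal G$ there is a path, with standard first and last edges, which turns $P$ into $gP$. Call it a \emph{$g$-wire}.

A \emph{splitter} has edges $c_0,\dots,c_m$, with $m\ge2$, and is like a junction except at the port of $w$. There $c_j$ has the form $w_j=\zeta_{j-1}-\zeta_j$ for $j\ge1$, and $c_0$ has the form $\zeta_0-\zeta_m$. If $\sum_{k\ge1}P_kw^k$ enters along $c_0$ and $\sum_{k\ge1}P_{jk}w^k$ leaves along $c_j$, then
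\[
P_k\,(w_1+\dots+w_m)^k=\sum_jP_{jk}\,w_j^k.
\]
For $k\ge2$ all these coefficients vanish, and for $k=1$ they are all equal. Now join two splitters along their edges $c_0$. The result emits $wP$ along $m$ edges and $-wP$ along $m$ edges, for an arbitrary $P\in R$.

By adding trivial equations we may assume that each unknown of $\mathcal S$ occurs at least twice. For an unknown $P$ occurring $m$ times, take such a pair of splitters. For each equation take two junctions, marked $+$ and $-$. For each term $\pm gP$ of the equation, run a $g$-wire from an unused edge emitting $wP$ to the junction $\pm$, and another from an unused edge emitting $-wP$ to the junction $\mp$. Conservation at either junction is then the given equation, so flows correspond bijectively to solutions.

Finally, subdivide every edge by a junction. This does not change the flows. It makes the graph simple and bipartite, and leaves at most one converter on each edge, as Definition~\ref{defn:net} requires.
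\end{proof}

\section{Configurations from networks}\label{sec:lines}

\subsection{The core}
Let $\N$ be a network. Choose parameters $s_E\in\Q$ for the vertices and $\rho_\pi\in\Q$ for the ports. If $E$ has kind $\epsilon$, identify $E$ with the point $(s_E,\epsilon)$, and identify the variable $\zeta_{\pi,j}$ at $E$ with the point $(s_E+2^j\rho_\pi,\epsilon)$.

For each edge $c$, draw the \emph{spine} $*_c$ through its two endpoints. For each bridge draw two \emph{rails}: one joins the first variables of its two forms, and the other joins the second variables. The \emph{core} consists of the axes, spines and rails. The \emph{cluster} $V_c$ consists of the axes and the spine and rails of $c$.

Represent the line through $(a,0)$ and $(b,1)$ by the point $(a,b)$, so that concurrent lines correspond to collinear points. The two forms of a bridge have the same length, so its rails meet on the spine, at a \emph{bridge point}.

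We claim that for generic parameters the bridge points are the only points off the axes which lie on three lines. Three lines through such a point have distinct $a$'s and distinct $b$'s, with
\[
\frac{a_3-a_1}{a_2-a_1}=\frac{b_3-b_1}{b_2-b_1}.
\]
The two sides involve disjoint sets of parameters. If they agree identically, both are constant. Then the three $a$'s have the form $s_E+\eta\rho_\pi$, with constants $\eta$ and a single pair $E,\pi$, and likewise for the $b$'s. So the lines belong to one edge, and the rails among them use the same port at both ends. By Definition~\ref{defn:net}, they are the spine and the rails of one bridge.

Now choose a rational point on no line joining two crossings of the core. Change projective coordinates so that this point becomes the vertical direction, while the axes keep their equations. The core is then a configuration in which distinct crossing points have distinct abscissae.

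\subsection{The sink}
Give the axes and spines the \emph{label} $\emptyset$, and give a rail of color $i$ the label $\{i\}$. The label of a set of lines is the union of their labels. All pairs through a crossing point of the core have the same label.

Let $T$ be the set of abscissae of the crossings which have nonempty label and occur within some cluster. Choose $q\in\Q$. For $v\in T$ draw the line $\sigma_v$ through $(v,0)$ and $(q,1)$, and give it the label of the core crossing above $v$. These lines form the \emph{sink}. The core and the sink together form $V(\N)$. The label of each line has at most two elements.

\begin{lem}\label{lem:classes}
For all but finitely many $q$, the set $V(\N)$ is a configuration, and its nonzero classes are the sums over the following sets of pairs:
\begin{enumerate}
\item the pairs through a crossing point of the core, together with, if its abscissa $v$ lies in $T$, the pairs $\{\sigma_v,k\}$ with $k$ a core line through $(v,0)$;
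\item the pairs through $(q,1)$;
\item two pairs $\{\sigma_v,k\}$ and $\{\sigma_{v'},k'\}$, where $v\neq v'$ and $k,k'$ are rails running from one point of $H_0$ to $(v',1)$ and $(v,1)$ respectively;
\item any remaining pair $\{\sigma_v,k\}$, alone.
\end{enumerate}
In \textup{(3)} the four lines have the same label.
\end{lem}

\begin{proof}
Let $k$ join $(a,0)$ to $(b,1)$, with $a\ne v$. Then $\sigma_v$ meets $k$ at the abscissa
\[
a+\frac{(b-a)(a-v)}{q-(v+b-a)}.
\]
This is a nonconstant function of $q$, different from $q$ itself. Its value at infinity, its pole and its residue determine $a$ and the unordered pair $\{b,v\}$. So the only coincidences which hold for all $q$ are those in (3). There $k$ and $k'$ share a port, hence a color, and this color is the label of the points $(v,1)$ and $(v',1)$.
\end{proof}

Several networks can be drawn at once: draw the core of their disjoint union, and then add their sinks one at a time. The same computation shows that the resulting configurations satisfy the hypotheses of Corollary~\ref{cor:union}. All these choices can be made effectively, since each asks only that finitely many nonzero polynomials do not vanish.

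\subsection{A single cluster}
Labels grade $\ft$ by the subsets of $I$, and the label of a bracket is the union of the labels of its entries. The superscript ``top'' denotes the component of label $I$.

Fix an edge $c$, and put $*=*_c$, $\ft_c=\ft(V_c)$, $\Gamma_c=\Gamma_{V_c}$ and $\fc_c=\pi_{V_c}(\fc)$. Call a crossing of two rails of $c$ \emph{inner} if it is off the axes. Let $\fa_c$ be the ideal of $\Gamma_c$ generated by the classes of the inner crossings. Let $\fn_c$ be the ideal of $\ft_c$ generated by $x_{0*}$ and $x_{1*}$. Let $S_c$ be the polynomial ring on variables $y_k$, one for each rail of $c$, modulo the relations $y_k+y_{k'}=0$ for the two rails of each bridge.

\begin{lem}\label{lem:cluster}
\begin{enumerate}
\item $\fn_c$ is the ideal of $\Gamma_c$ generated by $x_{0*}$ and $x_{1*}$.
\item $[\fn_c,\fn_c]^\tp\subseteq[\fa_c,\fn_c]$.
\item $\fn_c/([\fn_c,\fn_c]+[\fa_c,\fn_c])=S_c\,x_{0*}\oplus S_c\,x_{1*}$. On $S_c\,x_{\epsilon*}$, the generator $x_{*k}$ of a rail $k$ acts as $y_k$, the generator $x_{\epsilon k}$ acts as $-y_k$, and all other generators act as zero.
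\item The image of $\fn_c\cap\fc_c$ in this module is $S_c\,(x_{0*}+x_{1*})$.
\end{enumerate}
\end{lem}

\begin{proof}
The non-solitary pairs of $V_c$ cross at the bridge points, and at no more than one further point, a common end of two rails of the same color. So each bridge $\beta$ has a rail $k_\beta$ which shares no end with another rail of $c$. This rail is loose.

(1) Remove the rails $k_\beta$ one at a time. The remaining rails are then loose, and we remove them as well. All pairs in $\{0,1,*\}$ are solitary, so Corollary~\ref{cor:loose}(2) shows that $\{0,*\}$ and $\{1,*\}$ are full in $V_c$. Now apply \eqref{eq:full}.

(2) If $k$ and $l$ are rails of different colors, then one of them is loose, so $\{k,l\}$ is full. By \eqref{eq:full}, the ideal of $\ft_c$ generated by $x_{kl}$ lies in $\fa_c$. Hence $\fa_c$ contains every homogeneous element whose label has two or more colors. Since $|I|\ge3$, any bracket of top label has such an entry.

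(3) The algebra $\fn_c$ is the ideal of the free Lie algebra $\ff_*$ generated by $x_{0*}$ and $x_{1*}$. By Lazard elimination, $\fn_c/[\fn_c,\fn_c]=M_0\oplus M_1$, where $M_\epsilon=\Q\langle y_k\rangle\,x_{\epsilon*}$ and $x_{*k}$ acts by left multiplication by $y_k$. The braid relations give the rest of the action on $M_\epsilon$. The generator $x_{\epsilon k}$ acts by right multiplication by $-y_k$. For two rails $k,l$, the generator $x_{kl}$ acts by the derivation $y_k\mapsto[y_k,y_l]$, $y_l\mapsto[y_l,y_k]$. All other generators act as zero. Thus $M_\epsilon\to S_c\,x_{\epsilon*}$ is a surjection of modules for the stated action, and it kills $\fa_cM_\epsilon$.

We must show that the induced map on $\bar M=M_\epsilon/\fa_cM_\epsilon$ is injective. Let $k=k_\beta$, so that $x_{\epsilon k}\in\Gamma_c$. If $l$ is any other rail, then $k\cap l$ is an inner crossing, and its class $\gamma$ satisfies
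\[
[\gamma,x_{\epsilon k}]\equiv[x_{kl},x_{\epsilon k}]=[x_{\epsilon k},x_{\epsilon l}]\pmod{\fn_c}.
\]
So $x_{\epsilon k}$ commutes on $\bar M$ with every class. Indeed, the inner classes act as zero, and the others are sums of the $x_{\epsilon l}$, of generators $x_{jl}$ with $j,l$ rails other than $k$, and of generators acting as zero.

Let $M'\subseteq\bar M$ be spanned by the monomials in the commuting operators $x_{\epsilon k_\beta}$, applied to $x_{\epsilon*}$. The class of a bridge point sends $x_{\epsilon*}$ to $(y_k+y_{k'})x_{\epsilon*}$, which is therefore zero in $\bar M$. So $M'$ contains every $y_l\,x_{\epsilon*}$, and it follows that $M'$ is $\Gamma_c$-stable. By (1), $M'=\bar M$. The spanning monomials map to a basis of $S_c\,x_{\epsilon*}$, which proves (3).

(4) Forgetting $*$ shows that $\fn_c\cap\fc_c\subseteq\fc'_{01}$. Forgetting $H_0$ then shows that $\fn_c\cap\fc_c$ is the ideal of $\fc'_{01}$ generated by $x_{0*}+x_{1*}$. By (3), each generator of $\fc'_{01}$ acts by the same multiplier on the two summands, and the $x_{*k}$ give all the variables.
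\end{proof}

\subsection{Flows in $Q$}
For $S\subseteq I$, let $V(\N)_S$ be the configuration formed by the lines whose label is contained in $S$. Put
\[
\kappa_N(c)=\dim\bigl(\ft_c/(\fc_c+\fn_c)\bigr)^\tp_N.
\]
This number depends only on how many bridges of each color $c$ has.

\begin{thm}\label{thm:flows}
For every $N\ge1$,
\[
\sum_{S\subseteq I}(-1)^{|I\setminus S|}\dim Q_N\bigl(V(\N)_S\bigr)
=\operatorname{fl}_{N-1}(\N)+\sum_c\kappa_N(c).
\]
\end{thm}

\begin{proof}
\emph{Step 1: the grading.}
Let $D$ be the free Lie algebra on the nonzero classes of $V=V(\N)$ other than $\gamma_q$, and let $\rho\colon D\to\ft$ be the natural map. The sum of all the classes is central and lies in $\fc$, so $\Gamma+\fc=\rho(D)+\fc$. By Lemma~\ref{lem:classes}, every class other than $\gamma_q$ is homogeneous for the label grading. So are the generators of $\fc$. Hence $D$ and $Q(V)$ are graded by labels, and $Q(V_S)$ is the sum of the components whose label is contained in $S$. By inclusion-exclusion, the left side of the formula equals $\dim Q(V)^\tp_N$.

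\smallskip
\emph{Step 2: separating the clusters.}
Divide the lines other than the axes into \emph{blocks}: the spine and rails of each edge form a block, and so does the sink. Take as non-edges the pairs $e=\{k,l\}$ of such lines which differ both in block and in label. By Lemma~\ref{lem:classes} these pairs are solitary. The set $Z_e$ consists of the axes, $k$, $l$, the lines having the block of $k$ and the label of $l$, and the lines having the block of $l$ and the label of $k$. We check that $e$ is full in $Z_e$, using Corollary~\ref{cor:loose}. There are three cases.
\begin{enumerate}
\item Both lines are in the core. One of them, say $k$, is a rail. The other rail of its bridge is not in $Z_e$. Any line of $Z_e$, other than an axis, which shares an end with $k$ is in the block of $l$. Two edges of $\N$ have at most one common vertex, so $k$ is loose in $Z_e$.
\item The line $k$ is a spine and $l=\sigma_v$. Then $Z_e$ contains no other sink line, so $\sigma_v$ is loose.
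\item The line $k$ is a rail and $l=\sigma_v$. Let $Y$ be the set of rails in $Z_e$ having the label of $\sigma_v$. No spine lies in $Z_e$, and all sink lines of $Z_e$ other than $\sigma_v$ have the label of $k$. So a non-solitary pair containing a rail of $Y$ crosses either at the core crossing above $v$, or at the common end of two rails of $Y$. If these two points are distinct, at most one rail passes through both. Leaving that rail until last, we can remove the rails of $Y$ one at a time. Each is loose when it is removed, and forms a solitary pair with $k$. In what remains, the non-solitary pairs containing $\sigma_v$ all cross at $(q,1)$, so $\sigma_v$ is loose.
\end{enumerate}
Lemma~\ref{lem:glue} now gives $K\subseteq\Gamma$. Apart from the axes, the lines of a clique either lie in one block or all have the same label. Since $|I|\ge3$, the second alternative cannot give the top label. Let $\ft_\sigma$ be the algebra of the sink together with the axes. Then the projections give an isomorphism
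\[
(\ft/K)^\tp\cong\ft_\sigma^\tp\oplus\bigoplus_c\ft_c^\tp.
\]
The image of $\fc^\tp$ is the direct sum of its projections to these summands, because each projection of $\fc$ is contained in $\fc$.

\smallskip
\emph{Step 3: removing the sink.}
The map $D\to\ft_\sigma$ sends $\gamma_v$ to $x_{0\sigma_v}$ for $v\in T$, sends $\gamma_\infty$ to $x_{01}$, and kills the other generators. Its image is therefore the free Lie algebra $\ff_0\subset\ft_\sigma$, which is complementary to $\fc'_{01}$. Its kernel is the ideal $D_*$ generated by those other generators. Let $\mathfrak s$ be the image of $D_*$ in $\prod_c\ft_c$. We conclude that
\begin{equation}\label{eq:Qtop}
Q(V)^\tp\cong\Bigl(\bigoplus_c\ft_c\Bigr)^\tp\Big/\Bigl(\mathfrak s+\bigoplus_c\fc_c\Bigr)^\tp.
\end{equation}
By the definition of $T$, the only generators of $D_*$ with nonzero image in $\prod_c\ft_c$ are the classes at the vertices of $\N$. The class at a vertex $E$ of kind $\epsilon$ maps to $\sum_{c\ni E}x_{\epsilon*_c}$. By Lemma~\ref{lem:cluster}(1), $\mathfrak s$ lies in $\prod_c\fn_c$ and projects onto each factor. So by \eqref{eq:Qtop},
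\[
\dim Q(V)^\tp_N=\sum_c\kappa_N(c)+\dim W^\tp_N,\qquad
W=\Bigl(\bigoplus_c\fn_c\Bigr)\Big/\Bigl(\mathfrak s+\bigoplus_c(\fn_c\cap\fc_c)\Bigr).
\]

\smallskip
\emph{Step 4: identifying $W^\tp$.}
The class of an inner crossing of $c$ vanishes in every other cluster. So the image of $D$ contains $\fa_c$, placed in the factor $c$ alone. Taking brackets with $\mathfrak s$, we find that $\mathfrak s$ contains $[\fa_c,\fn_c]$ for each $c$. By parts (2)--(4) of Lemma~\ref{lem:cluster}, $W^\tp$ is the top component of the quotient of $\bigoplus_cS_c$ by the image of $\mathfrak s$. Here $x_{0*_c}$ maps to $1\in S_c$ and $x_{1*_c}$ maps to $-1$, so degrees drop by one.

The image of $\mathfrak s$ is spanned by the images of the subspaces $\U(D)\sum_{c\ni E}x_{\epsilon*_c}$, one for each vertex $E$. By Lemma~\ref{lem:cluster}(3), the class at a point $\zeta$ of a port of $E$ acts on $S_c\,x_{\epsilon*_c}$ as $-\sum_{k\ni\zeta}y_k$, where the sum is over the rails of $c$. All other classes act as zero. Hence $W^\tp$ is the top component of the cokernel of
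\[
\bigoplus_E\Q[\text{port points at }E]\longrightarrow\bigoplus_cS_c,
\]
where for $c\ni E$ the corresponding entry is, up to a sign depending only on $E$, the ring map $\zeta\mapsto-\sum_{k\ni\zeta}y_k$.

Let $y_\beta$ be the variable of the first rail of a bridge $\beta$, so that the second rail has the variable $-y_\beta$. Let $\ell_\beta$ be the dual basis. In characteristic zero, graded duality commutes with symmetric powers. The transpose of the ring map above therefore replaces each $\ell_\beta$ by the negative of its form at $E$. So the dual of the cokernel is defined by the equations \eqref{eq:flow}, and its top component is the space of flows. Thus $\dim W^\tp_N=\operatorname{fl}_{N-1}(\N)$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:net} to the systems of Lemma~\ref{lem:system}, obtaining networks $\N$ and $\N'$. An isolated standard edge between two junctions carries no nonzero flow. By adding such edges, we may assume that $\N$ and $\N'$ have the same number of edges. The sums $\sum_c\kappa_N(c)$ are then the same for both.

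Draw simultaneously one copy of $V(\N)$ and one copy of $V(\N')$ for each $S\subseteq I$. By Lemma~\ref{lem:classes}, the classes of a copy depend only on the network. Let $V^+$ be the union of the $V(\N)_S$ with $|I\setminus S|$ even and the $V(\N')_S$ with $|I\setminus S|$ odd, each taken in its own copy. Define $V^-$ with the parities exchanged. Corollary~\ref{cor:union} and Theorem~\ref{thm:flows} give
\begin{align*}
\dim Q_N(V^+)-\dim Q_N(V^-)&=\operatorname{fl}_{N-1}(\N)-\operatorname{fl}_{N-1}(\N')\\
&=\#\{\nu\in Z(F)\mid|\nu|=N-2\}.
\end{align*}
In other words,
\begin{equation}\label{eq:theta}
\Theta_{V^+}(t)=\Theta_{V^-}(t)\prod_{\nu\in Z(F)}(1-t^{|\nu|+2}).
\end{equation}

The label of a line is a proper subset of $I$, so it is contained in equally many sets $S$ of each parity. Hence $V^+$ and $V^-$ have the same number $n$ of lines. Choose sets $\Sigma^\pm\subset\Q$ as in Definition~\ref{defn:config}, of the same size $d$, and put $\A^\pm=\A(V^\pm,\Sigma^\pm)$. With $\lambda=1-(n-1)t$, Lemma~\ref{lem:semi} and \eqref{eq:fiber} give
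\[
U_{\A^+}-U_{\A^-}=\frac{(1-(d-1)t)\,\lambda}{(\lambda+t\,\Theta_{V^+})(\lambda+t\,\Theta_{V^-})}\;t^2\,\bigl(\Theta_{V^+}-\Theta_{V^-}\bigr).
\]
The fraction has constant term $1$. If $Z(F)$ is empty, the right side is zero by \eqref{eq:theta}. Otherwise its lowest term is $-\#\{\nu\in Z(F)\mid|\nu|=\mu\}\,t^{\mu+4}$. This proves (1) and (2). Formula \eqref{eq:del} expresses $\Theta_{V^\pm}$ rationally in $t$ and $U_{\A^\pm}$, so \eqref{eq:theta} proves (3). \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, no algorithm decides whether an integer polynomial has a zero in positive integers. With Theorem~\ref{thm:main}, this gives (1). Each $\phi_k$ is computable, so (2) follows from (1).

For (3), take $r=3$ and the equation $(\nu_2-2^{\nu_1})^2+(\nu_3-2^{\nu_2})^2=0$. The product in Theorem~\ref{thm:main}(3) is $\prod_{j\ge1}(1-t^{N_j})$, where $N_j=j+2^j+2^{2^j}+2$. It has no terms of degree strictly between $N_1+\dots+N_j$ and $N_{j+1}$, and the ratio of these two numbers tends to infinity. The gap theorem of Maillet and Ostrowski (see \cite{LR}) states that a series $\sum_j c_jt^{e_j}$, with all $c_j\neq0$ and $e_{j+1}/e_j$ unbounded, is not differentially algebraic. Differentially algebraic Laurent series form a field, so at least one of $U_{\A^+}$ and $U_{\A^-}$ is not differentially algebraic.
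\end{proof}

\begin{remark}
The construction determines the quotient $\Theta_{V^+}/\Theta_{V^-}$, but not the two series separately, since the components of $Q$ below the top label are cancelled rather than computed. In particular, we do not settle whether it is decidable that a single series $U_\A(t)$ is rational.
\end{remark}

\end{document}
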